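\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\HL}{\mathcal M}
\newcommand{\SO}{\mathcal S_0}
\newcommand{\jx}{\langle x\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Extrapolation from Hardy spaces]{Sharp extrapolation from Hardy spaces for maximal and bilinear multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far a single Hardy space estimate propagates upward for a maximal
Fourier multiplier operator, with no assumption of smoothness or positivity.
Boundedness from $H^p$ to $L^p$ implies boundedness on $L^q$ for every $1<q<\infty$
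when $p\le 2/3$. When $2/3<p<2$ it implies boundedness from $H^q$ to $L^q$ for
$p<q<\max\{2,p^2/(3p-2)\}$, and this range cannot be enlarged. In particular, one can
pass beyond $L^2$ exactly when $p<3-\sqrt5$. The same sharp theorem holds for bilinear
paraproducts whose low frequency factors are arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded function $\si$ on $\R^n$ we set
\[
T_\si f(x)=\int_{\R^n}\wh f(\xi)\si(\xi)e^{2\pi i x\cdot\xi}\,d\xi .
\]
We work with the class $\SO$ of Schwartz functions whose spectrum, that is, the support
of $\wh f$, is a compact subset of $\R^n\setminus\{0\}$. The Hardy space is denoted by
$H^p$, and $H^p=L^p$ for $1<p<\infty$. Fix a Schwartz function $\Psi$ such that
$\wh\Psi\ge0$ is supported in $\{1/2\le|\xi|\le2\}$, equals $1$ on
$\{9/10\le|\xi|\le11/10\}$, and satisfies $\sum_j\wh\Psi(2^{-j}\xi)=1$ for $\xi\ne0$.
Let $\Delta_j$ be the operator with symbol $\wh\Psi(2^{-j}\cdot)$.

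One estimate for $T_\si$ produces many others. Boundedness on $L^p$ gives boundedness
for all exponents between $p$ and $p'$ (H\"ormander \cite{Ho}), and boundedness on $H^p$
for some $p\le1$ gives boundedness on every $L^q$, $1<q<\infty$ (see \cite{FS}). Both
facts rest on the observation that the transpose of $T_\si$ is its reflection. This
symmetry is lost for a bilinear operator
\[
T_\si(f,g)(x)=\int_{\R^n}\int_{\R^n}\wh f(\xi)\wh g(\eta)\si(\xi,\eta)
e^{2\pi i x\cdot(\xi+\eta)}\,d\xi\,d\eta .
\]
The sharp bilinear H\"ormander theorems of Miyachi and Tomita \cite{MT} and of Grafakos
and Nguyen \cite{GN} find the range of boundedness by interpolating between several
estimates, each derived from the smoothness of $\si$. We ask what remains true when the
smoothness is removed and only one estimate is known.

The work of Grafakos and Kalton \cite{GK} shows that bilinear multipliers are closely
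tied to maximal operators, and we first answer the question for the latter. For a
countable family $\Sigma=(\si_\omega)$ of bounded functions on $\R^n$, put
\[
T^*_\Sigma f=\sup_\omega|T_{\si_\omega}f|,\qquad
\|\Sigma\|_p=\sup\big\{\|T_\Sigma^*f\|_{L^p}:\ f\in\SO,\ \|f\|_{H^p}\le1\big\}.
\]
This includes all multipliers with values in a separable Banach space. The method of
random translations, due to Stein \cite{St}, leads from an exponent $p<2$ up to $2$;
Gao and Grafakos \cite{GG} recently gave a bilinear form of Stein's theorem, again for
exponents at most $2$. We are not aware of an earlier theorem that passes beyond $2$
without an additional hypothesis, such as positivity or a Mikhlin--H\"ormander
condition as in \cite{CGHS}. Define
\[
q(p)=\infty\quad\text{if } 0<p\le\tfrac23,\qquad
q(p)=\max\Big\{2,\frac{p^2}{3p-2}\Big\}\quad\text{if }\tfrac23<p<2 .
\]
Then $q(p)>2$ exactly when $p<3-\sqrt5=0.763\ldots$. Our main result is as follows.

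\begin{thm}\label{main}
Let $0<p<2$ and $\|\Sigma\|_p<\infty$. Then
\begin{equation}\label{eq:main}
\|\Sigma\|_q\le C_{n,p,q}\|\Sigma\|_p\qquad\text{for all } p<q<q(p).
\end{equation}
In addition, the following endpoint estimates hold for $f\in\SO$.

\noindent\textup{(a)} If $p\le2/3$, then
$\|T_\Sigma^*f\|_{BMO}\le C\|\Sigma\|_p\|f\|_{BMO}$.

\noindent\textup{(b)} If $2/3<p<3-\sqrt5$, then
$\|T_\Sigma^*f\|_{L^{q(p),\infty}}\le C\|\Sigma\|_p\|f\|_{L^{q(p),1}}$.

\noindent\textup{(c)} If $3-\sqrt5\le p<2$, then
$\|T_\Sigma^*f\|_{L^{2,\infty}}\le C\|\Sigma\|_p\|f\|_{L^2}$.

\noindent Moreover, for each $2/3<p<2$ there is a uniformly bounded family $\Sigma$ of
smooth compactly supported symbols such that $\|\Sigma\|_p<\infty$ and
$\|\Sigma\|_q=\infty$ for every $q>q(p)$.
\end{thm}

The positive statement in (c) is an adaptation of Stein's argument. The new content is
in (a), (b), and the optimality of the range. For instance, boundedness on $H^{3/4}$
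forces boundedness on $L^q$ for $2\le q<9/4$, while boundedness on $H^{4/5}$ forces it
for no $q>2$.

We call a bilinear symbol a \emph{rough paraproduct} if it has the form
\begin{equation}\label{eq:para}
\si(\xi,\eta)=\sum_{l\in\Z}\si_l(\xi)\,\wh\Psi(2^{-l}\eta),
\end{equation}
where the $\si_l$ are uniformly bounded measurable functions and $\si_l$ is supported in
$\{|\xi|\le2^{l-5}\}$. Below, the target space is always determined by H\"older's
relation.

\begin{thm}\label{bil}
Let $0<p_1<2$ and $0<p_2<\infty$. If a rough paraproduct is bounded from
$H^{p_1}\times H^{p_2}$ to $L^p$, then it is bounded from $H^{q_1}\times H^{q_2}$ to
$L^q$ whenever $p_1\le q_1<q(p_1)$ and $0<q_2<\infty$. For each $2/3<p_1<2$ there is a
smooth rough paraproduct which is bounded on $H^{p_1}\times H^{p_2}$ for all
$0<p_2<\infty$, and is unbounded on $L^{q_1}\times H^{q_2}$ for all $q(p_1)<q_1<\infty$
and $0<q_2<\infty$.
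\end{thm}

Thus the linear principle that an $H^p$ multiplier, $p\le1$, is bounded on all $L^q$ fails
for bilinear multipliers when $p>2/3$. Our answer in the bilinear case is incomplete in
one respect: the positive half of Theorem~\ref{bil} is proved for the class
\eqref{eq:para}, and we do not know whether it has an analogue for arbitrary bilinear
symbols.

The proof has two ingredients. Split $f$ into pieces that live on cubes of one size. The
contributions of the pieces to a fixed cube lie in $\ell^r$, where $1/r=1/p-1/2$; this is
seen by translating all the pieces on top of each other. On the other hand, the
contributions of a fixed piece to all cubes are controlled in $L^p$ by the hypothesis. A
decomposition of $f$ according to the energy accumulated along the dyadic tree lets us
use the second fact at all scales at once. H\"older's inequality then yields the
exponent $(r-p)/(r-1)=p^2/(3p-2)$. The example in Section~4 interleaves translations
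and frequencies along a tree so that both facts are saturated simultaneously.

\section{Preliminary material}

In this section and the next we fix $0<p<2$, define $r$ by $1/r=1/p-1/2$, and write
$A=\|\Sigma\|_p$. By monotone convergence we may assume that $\Sigma$ is finite. We
regard $Tf=(T_{\si_\omega}f)_\omega$ as a function with values in a finite dimensional
space $\ell^\infty$, whose norm is denoted by $|\cdot|$. Then $T$ is linear, commutes
with translations, and is bounded on $L^2$. No constant below depends on $\Sigma$. Note
that $A$ is unchanged if all the symbols are dilated by the same factor. We write
$Q_0=[0,1)^n$, $\jx=1+|x|$, and $\HL$ for the Hardy--Littlewood maximal operator, and we
fix an integer $L>n/p$.

\begin{lem}\label{mol}
If $h\in\SO$ has spectrum in $\{|\xi|\ge1/4\}$, then
$\|h\|_{H^p}\lesssim\|\jx^Lh\|_{L^2}$.
\end{lem}

\begin{proof}
By the Littlewood--Paley characterization of $H^p$ and H\"older's inequality,
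$\|h\|_{H^p}^2\lesssim\sum_{j\ge-3}\|\jx^L\Delta_jh\|_{L^2}^2$. The sum
$\sum_{j\ge-3}|\partial^\gamma[\wh\Psi(2^{-j}\xi)]|^2$ is bounded for each $\gamma$, so
Plancherel's theorem and the Leibniz rule finish the proof.
\end{proof}

The next lemma combines Stein's random translations \cite{St} with a superposition of
different functions. The exponent $r$ is the one familiar from Maurey's factorization
theory \cite{Ma}.

\begin{lem}\label{stack}
Let $Y\subset\Z^n$ be finite. For $y\in Y$ let $h_y\in\SO$ have spectrum in
$\{|\xi|\ge1/4\}$ and satisfy $\|\jx^Lh_y\|_{L^2}\le1$. Then
\[
\sum_{y\in Y}\|Th_y\|_{L^{2,\infty}(Q_0+y)}^r\lesssim A^r .
\]
\end{lem}

\begin{proof}
Discard the terms that vanish. Choose $\lambda_y>0$ and $E_y\subset Q_0+y$ such that
$|Th_y|>\lambda_y$ on $E_y$ and $a_y=\lambda_y|E_y|^{1/2}$ is at least half of the norm
in question. Let $m_y=\lceil1/|E_y|\rceil\le2/|E_y|$ and $b_y=a_y^{r/2}$. Take
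independent random signs $\ve_{y,i}$ and independent points $t_{y,i}$, uniformly
distributed in $[-1,1]^n$, and put
\[
h=\sum_{y\in Y}b_ym_y^{-1/2}\sum_{i=1}^{m_y}\ve_{y,i}\,h_y(\cdot-t_{y,i}).
\]
Then $\E\|\jx^Lh\|_{L^2}^2\lesssim\sum b_y^2$, and Lemma~\ref{mol} gives
$\E\|Th\|_{L^p}^p\lesssim A^p(\sum b_y^2)^{p/2}$.

Let $x\in Q_0+y$. Each of the events $x-t_{y,i}\in E_y$ has probability $2^{-n}|E_y|$, so
at least one of them occurs with probability at least $1-\exp(-2^{-n})$. In any normed
space, a sum with random signs is at least as large as a prescribed one of its terms
with probability at least $1/2$. Hence $|Th(x)|\ge b_ya_y/\sqrt2$ with probability
bounded below. Integrating in $x$ we find
\[
\sum_y(a_yb_y)^p\lesssim A^p\Big(\sum_yb_y^2\Big)^{p/2}.
\]
Since $(a_yb_y)^p=b_y^2=a_y^r$ and $1-p/2=p/r$, this is the assertion.
\end{proof}

\begin{lem}\label{two}
We have $\|Tf\|_{L^{2,\infty}}\lesssim A\|f\|_{L^2}$, and $\|\Sigma\|_q\lesssim A$ for
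$p<q<2$.
\end{lem}

\begin{proof}
Let $f\in\SO$ and let $c$ be the center of $Q_0$. For large $R$, apply
Lemma~\ref{stack} with $Y=\{0\}$ to a multiple of $R^{n/2}f(R(x-c))$ and to the symbols
$\si_\omega(\cdot/R)$. Letting $R\to\infty$ gives the weak type estimate. The rest follows
by real interpolation between $H^p$ and $L^2$ \cite{FRS}.
\end{proof}

We shall use Meyer's orthonormal wavelet basis \cite{Me}. To each dyadic cube $I$, of side
length $\ell(I)$, there belong $2^n-1$ Schwartz wavelets with spectrum in
$\{1/3\le\ell(I)|\xi|_\infty\le4/3\}$. Let $f_I$ be the orthogonal projection of $f$ onto
their span, and set
\[
e_I=|I|^{-1}\|f_I\|_{L^2}^2,\qquad Sf=\Big(\sum_Ie_I\one_I\Big)^{1/2},\qquad
f^P=\sum_{I\subset P}f_I,\qquad f_k=\sum_{\ell(P)=2^{-k}}f^P .
\]
Here $P$ is a dyadic cube. We recall from \cite{FJ,Me} that
$\|Sf\|_{L^q}\approx\|f\|_{H^q}$ for $0<q<\infty$, and that
$\|f^P\|_{L^2}^2\lesssim|P|\,\|f\|_{BMO}^2$. We write $P\sim Q$ if the dyadic cubes $P$ and
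$Q$ have the same side length.

\begin{lem}\label{row}
Let $Q$ be a dyadic cube and $t>0$. For finitely many $P\sim Q$, let $h_P$ be a finite
combination of wavelets belonging to subcubes of $P$, with $\|h_P\|_{L^2}^2\le t|P|$. Then
\[
\Big(\sum_P\|Th_P\|_{L^{2,\infty}(Q)}^r\Big)^{1/r}\lesssim A\,t^{1/2}|Q|^{1/2}.
\]
\end{lem}

\begin{proof}
After a dilation and a translation we may assume that $Q=Q_0$ and $t=1$. For $P=Q_0-y$
put $h_y=h_P(\cdot-y)$, a combination of wavelets belonging to subcubes of $Q_0$. For
$|x|\ge2\sqrt n$ and every large $K$, the Cauchy--Schwarz inequality gives
$|h_y(x)|^2\lesssim\sum_{j\ge0}2^{2jn}(2^j|x|)^{-2K}$. Therefore
$\|\jx^Lh_y\|_{L^2}\lesssim1$. Since $Th_y$ on $Q_0+y$ is a translate of $Th_P$ on $Q_0$,
Lemma~\ref{stack} applies.
\end{proof}

Finally we relate the sharp maximal function $u^\#$ of Fefferman and Stein to
\[
Gf(x)=\sup_{k\in\Z}\frac1{|Q_k(x)|}\int_{Q_k(x)}|Tf_k|,
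\]
where $Q_k(x)$ is the dyadic cube of side $2^{-k}$ that contains $x$.

\begin{lem}\label{sharp}
If $f$ is a finite combination of wavelets, then $|Tf|^\#\lesssim\HL(Gf)$.
\end{lem}

\begin{proof}
Write $\chi_k=2^{kn}\chi(2^k\cdot)$ for a function $\chi$. The integral of $|Tf_k|$ over a
dyadic cube of side $2^{-k}$ is at most that of $Gf$. Hence, for each Schwartz function
$\chi$,
\begin{equation}\label{eq:chi}
|\chi_k*Tf_k(z)|\lesssim\HL(Gf)(x)\qquad\text{if }|z-x|\le\sqrt n\,2^{-k}.
\end{equation}
Choose $\varphi$ with $\wh\varphi\in C_0^\infty$ and $\wh\varphi=1$ on $[-1,1]^n$. The
spectrum of $f-f_k$ lies in $2^k[-1,1]^n$, so
\[
Tf=Tf_k-\varphi_k*Tf_k+\varphi_k*Tf,\qquad
\varphi_k*Tf=\sum_{j<k}(\varphi_{j+1}-\varphi_j)*Tf_j .
\]
Let $B\ni x$ be a cube with side length in $(2^{-k-1},2^{-k}]$. The averages over $B$ of
$|Tf_k|$ and $|\varphi_k*Tf_k|$ are $\lesssim\HL(Gf)(x)$. By \eqref{eq:chi}, the gradient of
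the $j$th term of the sum is $\lesssim2^j\HL(Gf)(x)$ on $B$. So the oscillation of
$\varphi_k*Tf$ on $B$ is also $\lesssim\HL(Gf)(x)$.
\end{proof}

\section{The main estimate}

In this section $2/3<p<3-\sqrt5$. Then $1<r<2$, and
\begin{equation}\label{eq:theta}
\theta=\frac{r-1}{r-p}=\frac{3p-2}{p^2}=\frac1{q(p)}\quad\text{satisfies}\quad
0<\theta<\frac12,\qquad\theta p+(1-\theta)r=1 .
\end{equation}

\begin{prop}\label{key}
If $f$ is a finite combination of wavelets, then
\[
\|Gf\|_{L^{q(p),\infty}}\lesssim A\|Sf\|_{L^{q(p),1}} .
\]
\end{prop}

\begin{proof}
\emph{Step 1. A decomposition of $f$.} We build all the functions $f^P$ from one family of
atoms. The dyadic splitting of the energy that we use goes back to Rademacher and Menshov
(see also Christ and Kiselev \cite{CK}); here it is performed along each branch of the
dyadic tree.

Let $s_I=\sum_{J\supsetneq I}e_J$. As $I$ runs over the dyadic cubes containing a point $x$,
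the intervals $(s_I,s_I+e_I]$ are disjoint and fill $(0,Sf(x)^2]$. For $t\in2^\Z$ let
$\mathcal D_t$ be the family of intervals $(at,(a+1)t]$, $a=1,2,\dots$. For
$D\in\mathcal D_t$ put
\[
w_D(I)=\frac{|D\cap(s_I,s_I+e_I]|}{e_I},
\]
and $w_D(I)=0$ if $e_I=0$. Since $w_D\le1$, we have
\begin{equation}\label{eq:energy}
\sum_Iw_D(I)^2e_I\one_I\le t .
\end{equation}
Let $\mathcal R_D$ be the collection of maximal cubes among those with $w_D(I)>0$, and for
$R\in\mathcal R_D$ put $f_{D,R}=\sum_{I\subset R}w_D(I)f_I$. By \eqref{eq:energy},
\begin{equation}\label{eq:atom}
\|f_{D,R}\|_{H^p}^p\lesssim t^{p/2}|R| .
\end{equation}
If $D=(at,(a+1)t]$, the cubes of $\mathcal R_D$ are disjoint subsets of $\{(Sf)^2>at\}$.
Writing $d(u)=|\{(Sf)^2>u\}|$, we get
\begin{equation}\label{eq:count}
\sum_{D\in\mathcal D_t}\sum_{R\in\mathcal R_D}|R|\le m(t):=\sum_{b\ge0}2^b\,d(2^bt).
\end{equation}

Now fix a dyadic cube $P$. The half-line $(s_P,\infty)$ is the disjoint union of the
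maximal intervals of $\bigcup_t\mathcal D_t$ that it contains. At most one of these has
length $t$. If there is one, call it $D$ and put
\[
h_{P,t}=\sum_{I\subset P}w_D(I)f_I;
\]
otherwise put $h_{P,t}=0$. For $I\subset P$ the interval $(s_I,s_I+e_I]$ lies in
$(s_P,\infty)$, so $f^P=\sum_th_{P,t}$, with convergence in a finite dimensional space. For
$I\supsetneq P$ that interval lies in $(0,s_P]$, so $w_D(I)=0$. Consequently each cube of
$\mathcal R_D$ that meets $P$ is contained in $P$. This and \eqref{eq:energy} give
\begin{equation}\label{eq:hP}
h_{P,t}=\sum_{R\in\mathcal R_D,\ R\subset P}f_{D,R},\qquad\|h_{P,t}\|_{L^2}^2\le t|P| .
\end{equation}

\emph{Step 2. Two estimates.} Let $\mathcal Q$ be a finite family of disjoint dyadic cubes,
of arbitrary sizes, with union $E$. Since $r<2$, we have
$\int_Q|u|^r\lesssim|Q|^{1-r/2}\|u\|_{L^{2,\infty}(Q)}^r$. Thus Lemma~\ref{row} and
\eqref{eq:hP} yield
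\begin{equation}\label{eq:r}
\sum_{Q\in\mathcal Q}\int_Q\sum_{P\sim Q}|Th_{P,t}|^r\lesssim A^rt^{r/2}|E| .
\end{equation}
For fixed $Q$ and $t$, a pair $(D,R)$ occurs in \eqref{eq:hP} for at most one $P\sim Q$. As
$p<1$, it follows that
\[
\sum_{P\sim Q}|Th_{P,t}|^p\le\sum_{D\in\mathcal D_t}\sum_{R\in\mathcal R_D}|Tf_{D,R}|^p .
\]
The right side does not depend on $Q$, and the cubes $Q$ are disjoint. Hence, by
\eqref{eq:atom} and \eqref{eq:count},
\begin{equation}\label{eq:p}
\sum_{Q\in\mathcal Q}\int_Q\sum_{P\sim Q}|Th_{P,t}|^p\lesssim A^pt^{p/2}m(t).
\end{equation}

\emph{Step 3. Conclusion.} H\"older's inequality, \eqref{eq:theta}, \eqref{eq:r} and
\eqref{eq:p} give
\[
\sum_{Q\in\mathcal Q}\int_Q\sum_{P\sim Q}|Th_{P,t}|\lesssim
A\,t^{1/2}m(t)^\theta|E|^{1-\theta}.
\]
Because $\theta<1/2$,
\[
\sum_{t\in2^\Z}t^{1/2}m(t)^\theta\le\sum_{b\ge0}2^{b(\theta-1/2)}
\sum_{t\in2^\Z}t^{1/2}d(t)^\theta\lesssim\|Sf\|_{L^{1/\theta,1}} .
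\]
Therefore
\begin{equation}\label{eq:sum}
\sum_{Q\in\mathcal Q}\int_Q\Big|\sum_{P\sim Q}Tf^P\Big|\lesssim
A\|Sf\|_{L^{1/\theta,1}}|E|^{1-\theta}.
\end{equation}
The set $\{Gf>\lambda\}$ is the union of the maximal dyadic cubes $Q$ on which the average
of $|\sum_{P\sim Q}Tf^P|$ exceeds $\lambda$. These exist because $Tf\in L^2$ and $f_k=f$ for
all sufficiently negative $k$. Applying \eqref{eq:sum} to finite families of such cubes
gives $\lambda|\{Gf>\lambda\}|^\theta\lesssim A\|Sf\|_{L^{1/\theta,1}}$.
\end{proof}

\section{The proof of the main result}

\subsection*{The estimates}
Part (c), and \eqref{eq:main} for $q<2$, are contained in Lemma~\ref{two}.

Let $2/3<p<3-\sqrt5$ and $q=q(p)$. The good-$\lambda$ inequality of Fefferman and Stein
\cite{FS}, \cite[Section 3.4]{Gr} gives
$\|u\|_{L^{q,\infty}}\lesssim\|u^\#\|_{L^{q,\infty}}$ for $u\in L^2$. By Lemma~\ref{sharp}
and Proposition~\ref{key},
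\[
\|Tf\|_{L^{q,\infty}}\lesssim A\|Sf\|_{L^{q,1}}
\]
for finite combinations of wavelets. Partial sums of the wavelet expansion of $f\in L^2$
converge in $L^2$ and have smaller square functions, so the inequality holds for all
$f\in L^2$. The operator $S$ is bounded on $L^{q,1}$ by interpolation, and (b) follows.
Marcinkiewicz interpolation with Lemma~\ref{two} gives \eqref{eq:main}.

Let $p\le2/3$. By Lemma~\ref{two} we may replace $p$ by any exponent slightly larger than
$2/3$. Since $q(p)\to\infty$ as $p\downarrow2/3$, we obtain \eqref{eq:main}. For the
original $p$ we have $r\le1$, so Lemma~\ref{row} implies
\[
\frac1{|Q|}\int_Q\sum_{P\sim Q}|Tf^P|\lesssim
|Q|^{-1/2}\sum_{P\sim Q}\|Tf^P\|_{L^{2,\infty}(Q)}\lesssim
A\sup_P|P|^{-1/2}\|f^P\|_{L^2}
\]
for finite combinations of wavelets. Lemma~\ref{sharp} and the same passage to the limit
prove (a).

\subsection*{Optimality}
It suffices to treat $2/3<p\le1$, since the example for $p=1$ serves for all $1<p<2$ by
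\eqref{eq:main}. Given a power of two $N\ge2$, an integer $\mu\ge1$ and $2<q<\infty$, we
shall construct a maximal operator $U$ such that
\begin{align}
\|U\|_{H^p\to L^p}&\lesssim\mu^{1/p}+(\mu N)^{1/p-1/2}+\mu N^{1/2},\label{eq:up}\\
\|U\|_{L^q\to L^q}&\gtrsim\mu N^{1-1/q}.\label{eq:low}
\end{align}

\emph{The operator.} Consider a rooted tree of height $\mu$ in which every vertex $\nu$ of
depth less than $\mu$ has $3N-1$ children. The first $N$ of them are denoted by $\nu[z]$,
$N\le z<2N$, and the remaining ones by $\nu(c)$, $1\le c<2N$. List the vertices in
depth-first order, each vertex preceding its descendants. Let $\Lambda$ be a large power of
two. Going through the list, assign a length $\ell_\nu$ to each vertex and an integer $j_w$
to each leaf as follows. At the root, $2N\ell_\nu=1$. At a leaf, $2^{j_w}=\Lambda/\ell_w$. If
$\nu'$ immediately follows $\nu$, then $2N\ell_{\nu'}$ equals $2^{-j_\nu}$ when $\nu$ is a
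leaf, and equals $\ell_\nu$ otherwise. In particular,
\begin{equation}\label{eq:order}
2N\ell_\nu\le2^{-j_w}\qquad\text{whenever the leaf $w$ precedes $\nu$.}
\end{equation}
Let $W_\nu$ be the set of leaves at or below $\nu$, let $\mathbf e$ be the first coordinate
vector, and define
\[
F_\nu f=\Big(\sum_{w\in W_\nu}|\Delta_{j_w}f|^2\Big)^{1/2},\qquad
Uf(x)=\sum_{d=0}^{\mu-1}\ \max_{\operatorname{depth}\nu=d}\
\sum_{c=1}^{2N-1}F_{\nu(c)}f(x-c\ell_\nu\mathbf e).
\]
The number $Uf(x)$ is a seminorm of a finite array of values of multiplier operators. By
duality, $U=T_\Sigma^*$ for a countable family $\Sigma$ of smooth compactly supported
symbols. For each $d$ we apply the Cauchy--Schwarz inequality in $c$ and replace the maximum
by an $\ell^2$ sum. The sets $W_{\nu(c)}$ that occur are disjoint, so
\begin{equation}\label{eq:L2}
\|Uf\|_{L^2}\lesssim\mu N^{1/2}\Big(\sum_w\|\Delta_{j_w}f\|_{L^2}^2\Big)^{1/2}
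\lesssim\mu N^{1/2}\|f\|_{L^2}.
\end{equation}

\emph{Proof of \eqref{eq:up}.} Since $U$ is sublinear and is dominated by a finite sum of
convolutions that are bounded from $H^p$ to $L^p$, it suffices to consider an atom $a$. Let
$a$ be supported in a cube $Q$ of side $s$, with $|a|\le|Q|^{-1/p}$ and with vanishing
moments up to a large order. Let $Q^*$ be the concentric cube of side $4\sqrt n\,s$. Write
$\Delta_ja=u_j+v_j$, where $u_j=\one_{Q^*}\Delta_ja$ if $2^js>1$ and $u_j=0$ otherwise. The
moment conditions and the decay of $\Psi$ give
$\|v_j\|_{L^p}^p\lesssim\min\{2^js,(2^js)^{-1}\}$. Each leaf occurs in at most $\mu$ of the
terms $F_{\nu(c)}$. Hence the $v_j$ contribute $O(\mu)$ to $\|Ua\|_{L^p}^p$.

We turn to the $u_j$. The terms with $2N\ell_\nu\le s$ are supported in a fixed multiple of
$Q$. By H\"older's inequality and the argument for \eqref{eq:L2}, together they contribute
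$O((\mu N^{1/2})^p)$.

The other terms vanish unless $\nu$ is \emph{active}, by which we mean that $\nu$ is not a
leaf, $2N\ell_\nu>s$, and $2^{j_w}s>1$ for some $w\in W_\nu$. By \eqref{eq:order} there is at
most one active vertex of each depth, and the parent of an active vertex is active. By
H\"older's inequality, the term belonging to $\nu(c)$ contributes
$O(\kappa_{\nu(c)}^{p/2})$, where
\[
\kappa_{\nu}=|Q|^{2/p-1}\sum_{w\in W_\nu}\|u_{j_w}\|_{L^2}^2\lesssim1 .
\]
At most $\mu$ of the children $\nu(c)$ of active vertices are themselves active, and they
contribute $O(\mu)$. The others are at most $2\mu N$ in number and have disjoint sets of
leaves. So the sum of their $\kappa$'s is $O(1)$, and they contribute $O((\mu N)^{1-p/2})$.
This proves \eqref{eq:up}.

\emph{Proof of \eqref{eq:low}.} For $x\in Q_0$ let $z_\nu(x)\in\{0,\dots,2N-1\}$ be the
residue of $\lfloor x_1/\ell_\nu\rfloor$ modulo $2N$. These digits occupy disjoint blocks of
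the binary expansion of $x_1$, so they are independent and uniformly distributed. If
$0\le c\le z_\nu(x)$, the translation $x\mapsto x-c\ell_\nu\mathbf e$ lowers $z_\nu$ by $c$ and
changes no other digit.

Working from the leaves to the root, we define a set $E_\nu\subset Q_0$ for each vertex, and
a child $\chi_\nu(x)$ for each vertex that is not a leaf. At a leaf, $E_w=\{z_w=0\}$. At any
other vertex, let $z=z_\nu(x)$ and proceed as follows.
\begin{itemize}
\item If $z\ge N$, then $\chi_\nu(x)=\nu[z]$.
\item If $z<N$, then $\chi_\nu(x)=\nu(z'-z)$, where $z'$ is the least index with
$x\in E_{\nu[z']}$. If there is no such index, we take $z'=N$.
\end{itemize}
In both cases we declare that $x\in E_\nu$ if and only if $x\in E_{\chi_\nu(x)}$. The set
$E_\nu$ depends only on the digits at $\nu$ and its descendants. The event that a given child
is chosen depends only on digits that precede this child. By induction, $|E_\nu|=1/(2N)$ for
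all $\nu$.

Starting at the root and following the choices $\chi$, each $x\in Q_0$ determines a path. Let
$P_\nu$ be the set of those $x$ whose path visits $\nu$. It depends only on digits that
precede $\nu$, and the sets $P_\nu$ of a given depth partition $Q_0$. Also
$P_\nu\cap E_\nu\subset E$, where $E$ is the set belonging to the root.

For a vertex $\nu$ that is not a leaf, let $B_\nu$ consist of those $x\in P_\nu$ for which
$z=z_\nu(x)\ge N$ and $z$ is the least index with $x\in E_{\nu[z]}$. Then $B_\nu\subset E$, and
by independence
\[
|B_\nu|\ge|P_\nu|\cdot\frac12\cdot\frac1{2N}\cdot\Big(1-\frac{N-1}{2N}\Big)
\ge\frac{|P_\nu|}{8N}.
\]
Let $x\in B_\nu$, $z=z_\nu(x)$ and $z-N<c\le z$. The point $x-c\ell_\nu\mathbf e$ lies in
$P_\nu$, has digit $z-c<N$ at $\nu$, and belongs to the same sets $E_{\nu[z']}$ as $x$. Thus
its path visits $\nu(c)$. There are $N$ such values of $c$. It follows that the function
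\[
V(x)=\sum_{d=0}^{\mu-1}\ \max_{\operatorname{depth}\nu=d}\
\sum_{c=1}^{2N-1}\one_{P_{\nu(c)}}(x-c\ell_\nu\mathbf e)
\]
satisfies $\int_EV\ge\mu/8$. Hence $\|V\|_{L^q}\ge\frac\mu8(2N)^{1-1/q}$.

Let $\phi$ be a Schwartz function with integral one and spectrum in the unit ball. Let $g_w$
be the convolution of $\one_{P_w}$ with the $L^1$-normalized dilate of $\phi$ at scale
$\ell_w\Lambda^{-1/2}$. Since $P_w$ is a union of slabs of width $\ell_w$, we have
$\|g_w-\one_{P_w}\|_{L^q}\lesssim\Lambda^{-1/(2q)}$. Put
\[
f(x)=\sum_wg_w(x)\exp(2\pi i\,2^{j_w}x_1).
\]
For large $\Lambda$ we have $f\in\SO$ and $|\Delta_{j_w}f|=|g_w|$. The tree does not depend on
$\Lambda$. Therefore $\|f\|_{L^q}\to1$ and $\|Uf-V\|_{L^q}\to0$ as $\Lambda\to\infty$. This
proves \eqref{eq:low} for large $\Lambda$, while \eqref{eq:up} is uniform in $\Lambda$.

\emph{Choice of the parameters.} Take $\mu=\lceil N^{2/p-1}\rceil$. The first two terms in
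\eqref{eq:up} are then both comparable to $N^{(2-p)/p^2}$, and the third is comparable to
$N^{2/p-1/2}$. The right side of \eqref{eq:low} is comparable to $N^{2/p-1/q}$. Since
$2/p-(2-p)/p^2=(3p-2)/p^2$, dividing $U$ by the right side of \eqref{eq:up} produces an
operator $\widetilde U_N$ with
\[
\|\widetilde U_N\|_{H^p\to L^p}+\|\widetilde U_N\|_{L^2\to L^2}\lesssim1,\qquad
\|\widetilde U_N\|_{L^q\to L^q}\gtrsim N^{1/q(p)-1/q}.
\]
For $N=2^k$, choose $\Lambda$ so large that the lower bound holds for all $2<q\le k$; this is
possible because the errors above tend to zero uniformly for such $q$. Then
$\sup_kk^{-2/p}\widetilde U_{2^k}$ is bounded from $H^p$ to $L^p$, and is unbounded on $L^q$
for each $q>q(p)$. Its symbols are uniformly bounded by the $L^2$ estimate. The proof of
Theorem~\ref{main} is complete.\qed

\section{An application to bilinear multipliers}

Let $\si$ be given by \eqref{eq:para} and let $\Sigma=(\si_l)$. Then
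$T_\si(f,g)=\sum_lT_{\si_l}f\cdot\Delta_lg$. The following equivalence is in the spirit of
\cite{GK}. We include a proof because we need it for arbitrary $\si_l$ and all exponents.

\begin{prop}\label{equiv}
If $0<p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2$, then
\[
\|T_\si\|_{H^{p_1}\times H^{p_2}\to L^p}\approx\|\Sigma\|_{p_1}.
\]
\end{prop}

\begin{proof}
Let $f,g\in\SO$ and $F_l=T_{\si_l}f$. The spectrum of $F_l\Delta_lg$ lies in
$\{2^{l-2}\le|\xi|\le2^{l+2}\}$. By Littlewood--Paley theory \cite{FJ,Gr} and H\"older's
inequality,
\[
\|T_\si(f,g)\|_{L^p}\lesssim\Big\|\Big(\sum_l|F_l\Delta_lg|^2\Big)^{1/2}\Big\|_{L^p}
\lesssim\|T^*_\Sigma f\|_{L^{p_1}}\|g\|_{H^{p_2}} .
\]

For the converse, fix $f$. For finitely many integers $m$, choose a finite family
$\mathcal C_m$ of disjoint dyadic cubes $I$, of side $2^{-l(I)}$, such that
$\sup_I|F_{l(I)}|>2^m$. Let $\Omega_m$ be their union and put
$\Gamma=\sum_m2^{mp_1}|\Omega_m|$. Cubes with this property cover $\{T_\Sigma^*f>2^m\}$, so
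$\|T_\Sigma^*f\|_{L^{p_1}}^{p_1}$ is at most a constant times the supremum of $\Gamma$ over
all such choices.

Let $\zeta$ be a Schwartz function with spectrum in $\{|\xi|\le1/10\}$ and $|\zeta|\ge1$ on
$Q_0$. With $x_I$ the lower corner of $I$, set
\[
\zeta_I(x)=\exp(2\pi i\,2^{l(I)}x_1)\,\zeta\big(2^{l(I)}(x-x_I)\big),\qquad
g=\sum_m\sum_{I\in\mathcal C_m}\ve_{m,I}\,2^{mp_1/p_2}\zeta_I ,
\]
where the $\ve_{m,I}$ are independent random signs. Note that $\Delta_l\zeta_I=\zeta_I$ for
$l=l(I)$, and $\Delta_l\zeta_I=0$ otherwise. The molecular estimate
$\|\sum a_I\zeta_I\|_{H^{p_2}}\lesssim\|(\sum|a_I|^2\one_I)^{1/2}\|_{L^{p_2}}$ of \cite{FJ} gives
\[
\|g\|_{H^{p_2}}\lesssim\Big\|\sum_m2^{mp_1/p_2}\one_{\Omega_m}\Big\|_{L^{p_2}}
\lesssim\Gamma^{1/p_2}.
\]
The function $h=F_{l(I)}\zeta_I$ is bounded and has spectrum in $\{|\xi|\le2^{l(I)+1}\}$. By
Peetre's inequality \cite{Tr}, $\sup_I|h|\lesssim\HL(|h|^{p/2})(x)^{2/p}$ for $x\in I$. Using
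Khintchine's inequality and then the $L^2$ boundedness of $\HL$, we get
\begin{align*}
\E\|T_\si(f,g)\|_{L^p}^p
&\gtrsim\int\sup_{m}\sup_{I\in\mathcal C_m}\big|2^{mp_1/p_2}F_{l(I)}\zeta_I\big|^p\\
&\gtrsim\int\sup_m2^{mp(1+p_1/p_2)}\one_{\Omega_m}\approx\Gamma ,
\end{align*}
because $p(1+p_1/p_2)=p_1$. Thus
$\Gamma^{1/p}\lesssim\|T_\si\|\,\|f\|_{H^{p_1}}\Gamma^{1/p_2}$, that is,
$\Gamma^{1/p_1}\lesssim\|T_\si\|\,\|f\|_{H^{p_1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bil}]
The first assertion follows from Proposition~\ref{equiv} and \eqref{eq:main}. For the second,
enumerate the family constructed in Theorem~\ref{main} for the exponent $p_1$. Its members
have compact support, so they can be relabeled as $\si_{l_1},\si_{l_2},\dots$, where
$l_1<l_2<\cdots$ and $\si_{l_i}$ is supported in $\{|\xi|\le2^{l_i-5}\}$. Put $\si_l=0$ for
all other $l$. The sum \eqref{eq:para} is then locally finite and defines a bounded smooth
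symbol, which has the required properties by Proposition~\ref{equiv}.
\end{proof}

\end{document}
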